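# On the Feedback Capacity Region of the $K$-user Cyclic Z-Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $K$-user cyclic Z-interference channel, the users lie on a ring and each receiver is disturbed by one neighboring transmitter. For equal direct gains and equal cross gains, Tandon, Mohajer and Poor found the symmetric capacity under noiseless local feedback, exactly for the linear deterministic model and within three bits per user for the Gaussian model. They left the capacity region open. In this paper the entire feedback capacity region is determined for every $K$ and for arbitrary gains. The characterization is exact for the linear deterministic model and is within one bit per user for the real Gaussian model. A single coding scheme covers weak, strong and mixed interference. As a consequence, the total rate that feedback adds to the ring is at most the capacity of its weakest cross link, up to one bit per user in the Gaussian case.

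## I. Introduction

Feedback lets a transmitter observe the interference at its receiver, and hence learn and relay part of another user's message. We ask which rates this makes possible in the $K$-user cyclic Z-interference channel (CZIC), where transmitter $k$ is heard only by receivers $k$ and $k-1$. This topology arises from the soft-handoff model of a cellular network [2]. Without feedback, Zhou and Yu [3] found its capacity region when all cross links are strong. When all cross links are weak, they approximated the region using Han–Kobayashi coding [4] with the power split of Etkin, Tse and Wang [5].

With feedback, the case $K=2$ was settled by Suh and Tse [6]. They obtained the deterministic region exactly, and the Gaussian region within one bit per user per real dimension. For general $K$, the closest work is that of Tandon, Mohajer and Poor [1]. For symmetric gains they determined the symmetric capacity of the linear deterministic CZIC, approximated that of the Gaussian CZIC within three bits per user, and showed that the per-user feedback gain decays like $1/K$. They posed the approximate capacity region as an open problem. Other extensions of [6] treat two users with imperfect feedback [7]–[9], or symmetric rates in fully connected symmetric networks [10], [11]. To our knowledge, the feedback capacity region of the CZIC has not been characterized for any $K\ge 3$.

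We characterize this region for all $K$ and all gains, and reduce the Gaussian gap to one bit. The coding scheme superimposes Han–Kobayashi messages on a message that is relayed around the whole ring. Relaying around the ring is the idea of [1], and its pipelined form is modeled on [6]. The Gaussian auxiliary variables are those of Telatar and Tse [13]. The converse extends the permutation bound of [1] to suitably ordered subsets of users. The new ingredients are the formula for the region, a decoding analysis valid in all regimes, and an extremal choice of rates that makes the inner and outer bounds meet.

Section II gives the models and Section III the results. The coding scheme is developed in Section IV and the upper bounds in Section V; together they settle the deterministic model. Section VI treats the Gaussian model, and Section VII concludes. Two auxiliary lemmas are proved in the appendix.

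## II. The $K$-user CZIC with Feedback

Let $K\ge2$. All quantities indexed by users are extended periodically to the integers. Logarithms are to base 2, and $x^+=\max(x,0)$.

The messages $W_k$ are independent, and $W_k$ is uniform on $\lceil 2^{TR_k}\rceil$ values. At time $t\le T$, the input $X_{k,t}$ is a function of $(W_k,Y_k^{t-1})$. Receiver $k$ estimates $W_k$ from $Y_k^T$. The feedback capacity region $\mathcal C^{\rm FB}$ is the closure of the set of tuples $R=(R_1,\dots,R_K)$ for which all error probabilities can be made to vanish as $T\to\infty$.

### A. Linear Deterministic CZIC

Following [12], let $X_k\in\mathbb F_2^q$, let $\mathbf S$ be the down-shift matrix, and let $0\le n_k,m_k\le q$ be integers. The LD-CZIC is
$$
V_k=\mathbf S^{q-m_k}X_k,\qquad Y_k=\mathbf S^{q-n_k}X_k\oplus V_{k+1}. \tag{1}
$$

### B. Gaussian CZIC

The inputs are real and satisfy $\frac1T\sum_t\mathbb E X_{k,t}^2\le1$. The noises $Z_{k,t}$ are independent standard Gaussians, and
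$$
V_k=\sqrt{\mathsf{INR}_k}\,X_k+Z_{k-1},\qquad Y_k=\sqrt{\mathsf{SNR}_k}\,X_k+V_{k+1}. \tag{2}
$$
In both models, $(X_k,Y_k)$ determines $V_{k+1}$.

## III. Main Results

An *arc* $[i,j]$ is an integer interval of length $L=j-i+1\in\{0,1,\dots,K\}$. In particular, $[i,i-1]$ is the empty arc located at $i$. For any sequence $x$, write $x[i,j]=\sum_{k=i}^jx_k$.

A *profile* $P$ consists of nonnegative numbers $(a_k,d_k,e_k,g_k,\mu_k)$, $k=1,\dots,K$. The letters $a,d,e,g$ follow [3]. Put
$$
\tau(i,i-1)=0,\qquad \tau(i,j)=e[i,j-1]+a_j\quad(j\ge i). \tag{3}
$$
For a rate tuple $R$, define the *excess* of user $k$ and the *load* of an arc by
$$
\xi_k=(R_k-d_k)^+,\qquad \Lambda(i,j)=R[i,j]+\xi[j+1,i+K-1]. \tag{4}
$$
Thus users on the arc contribute their full rates, and all other users contribute their excesses. Let $\mathcal R(P)$ be the set of $R\ge0$ satisfying
$$
\Lambda(i,j)\le g_i+\tau(i+1,j)\quad\text{for every nonempty arc}, \tag{5}
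$$
$$
\Lambda(i,j)\le \mu_i+\tau(i,j)\quad\text{for every arc}. \tag{6}
$$
Up to periodicity, these are $K(2K+1)$ convex piecewise linear constraints.

**Theorem 1.** *For every $K\ge2$ and all $(n_k,m_k)$, the feedback capacity region of the LD-CZIC is $\mathcal R(P_{\rm LD})$, where $P_{\rm LD}$ is the profile*
$$
\begin{gathered}
a_k=(n_k-m_k)^+,\qquad d_k=n_k,\qquad \mu_k=m_k,\\
e_k=\max(m_{k+1},\,n_k-m_k),\qquad g_k=\max(m_{k+1},\,n_k).
\end{gathered} \tag{7}
$$

For the Gaussian model, put
$$
Q_k=\frac{\mathsf{SNR}_k}{1+\mathsf{INR}_k},\qquad \nu_k=1+\frac{\mathsf{INR}_{k+1}}{1+\mathsf{INR}_{k+1}},
$$
and let $P_{\rm G}$ be the profile
$$
\begin{gathered}
a_k=\tfrac12\log\frac{\nu_k+Q_k}{\nu_k},\qquad
d_k=\tfrac12\log\frac{\nu_k+\mathsf{SNR}_k}{\nu_k},\qquad
\mu_{k+1}=\tfrac12\log\frac{1+\mathsf{INR}_{k+1}}{\nu_k},\\
e_k=\tfrac12\log\frac{1+\mathsf{INR}_{k+1}+Q_k}{\nu_k},\qquad
g_k=\tfrac12\log\frac{1+\mathsf{INR}_{k+1}+\mathsf{SNR}_k}{\nu_k}.
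\end{gathered} \tag{8}
$$

**Theorem 2.** *For every $K\ge2$ and all $\mathsf{SNR}_k,\mathsf{INR}_k\ge0$, the Gaussian CZIC satisfies $\mathcal R(P_{\rm G})\subseteq\mathcal C^{\rm FB}$. Conversely, if $R\in\mathcal C^{\rm FB}$, then*
$$
\big((R_1-1)^+,\dots,(R_K-1)^+\big)\in\mathcal R(P_{\rm G}).
$$

Theorem 1 is proved in Sections IV and V, and Theorem 2 in Section VI. For $K=2$ they give the deterministic region and the Gaussian gap already known from [6]. We next specialize them to the symmetric channels of [1].

**Corollary 1.** *Let $n_k=n$ and $m_k=m$ for all $k$. If $m\le n$, the feedback capacity region of the LD-CZIC consists of the $R\ge0$ such that, for all $k$,*
$$
R_k\le n,\qquad R[k,k+L-1]\le 2n-m+(L-2)\max(m,n-m)\quad(2\le L\le K).
$$
*If $m\ge n$, it consists of the $R\ge0$ such that, for all $k$,*
$$
R_k+R_{k+1}+\sum_{l\ne k,k+1}(R_l-n)^+\le m .
$$

*Proof.* If $m\le n$, the arcs of length one force $R_k\le n$, so all excesses vanish. Then (6) is redundant because $\mu+e\ge\mu+a=g$.

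If $m\ge n$, then $a=0$ and $e=g=\mu=m$, and the stated inequality is (5) for $L=2$. It implies the constraints for shorter arcs, which have smaller loads. It also implies those for $L\ge 2$, since the load of such an arc is at most the total load of its $L-1$ subarcs of length two. ∎

Setting all rates equal in Corollary 1 recovers the five cases of [1, Theorem 1]. The next corollary replaces the three-bit gap of [1, Theorem 2] by one bit.

**Corollary 2.** *For symmetric Gaussian gains, drop the subscripts in (8). Put $F_0=\mu$, $F_1=\min(g,\mu+a)$, and $F_L=\min(g,\mu+e)+(L-2)e+a$ for $L\ge2$. The symmetric feedback capacity lies in $[R^*,R^*+1]$, where*
$$
R^*=\min\Big\{\min_{1\le L\le K}\frac{F_L}{L},\ \min_{0\le L\le K}\frac{F_L+(K-L)d}{K}\Big\}.
$$

*Proof.* When all rates equal $x$, an arc of length $L$ has load $\max\{Lx,\,Kx-(K-L)d\}$. Hence $R^*$ is the largest symmetric rate in $\mathcal R(P_{\rm G})$, and Theorem 2 applies. ∎

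The $1/K$ decay found in [1] has the following counterpart for arbitrary gains and rates. It is proved at the end of Section IV.

**Corollary 3.** *In the LD-CZIC, every $R\in\mathcal C^{\rm FB}$ can be written as $\theta+r$, where $\theta$ lies in the capacity region without feedback, $r\ge0$, and $\sum_k r_k\le\min_km_k$. In the Gaussian CZIC, the tuple $((R_k-1)^+)_k$ has such a decomposition with $\sum_kr_k\le\frac12\log(1+\min_k\mathsf{INR}_k)$.*

## IV. Feedback Coding Scheme

Let the pairs $(U_k,X_k)$ be independent across users. In the deterministic model, take $X_k$ uniform and $U_k=V_k$. In the Gaussian model, take $X_k\sim\mathcal N(0,1)$ and $U_k=\sqrt{\mathsf{INR}_k}X_k+\tilde Z_k$, where $\tilde Z_k$ is a fresh standard Gaussian. Define
$$
\begin{gathered}
a_k=I(X_k;Y_k|U_k,U_{k+1}),\qquad d_k=I(U_k,X_k;Y_k|U_{k+1}),\\
e_k=I(X_k,U_{k+1};Y_k|U_k),\qquad g_k=I(U_k,X_k,U_{k+1};Y_k),\\
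\mu_{k+1}=I(U_{k+1};Y_k|U_k,X_k)=I(U_{k+1};V_{k+1}).
\end{gathered} \tag{9}
$$
In the deterministic model, the bits of $X_k$ that reach receiver $k$ but are not contained in $V_k$ occupy the lowest $(n_k-m_k)^+$ levels of $Y_k$. The interference occupies the lowest $m_{k+1}$ levels. Counting levels shows that (9) equals (7). Section VI verifies that (9) equals (8) in the Gaussian model.

The profile (9) satisfies
$$
a_k\le e_k\le g_k,\qquad \mu_{k+1}\le e_k,\qquad g_k\le d_k+\mu_{k+1},\qquad a_k+g_k\le d_k+e_k. \tag{10}
$$
The first two relations follow from the chain rule. For the other two, independence gives
$$
g_k-d_k=I(U_{k+1};Y_k)\le\mu_{k+1},\qquad g_k-e_k=I(U_k;Y_k)\le I(U_k;Y_k|U_{k+1})=d_k-a_k .
$$
Since $a_k\le e_k$, we also have
$$
\tau(i,k-1)+\tau(k,j)\le\tau(i,j)\qquad(i\le k\le j+1). \tag{11}
$$

### A. Encoding and Decoding

User $k$ splits its rate into a private part $p_k$, a common part $c_k$, and a part $r_k$ that travels around the ring.

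**Lemma 1.** *Let $p_k,c_k,r_k\ge0$ and $\rho=r[1,K]$. Suppose that, for all $k$,*
$$
\begin{gathered}
p_k\le a_k,\qquad p_k+c_k\le d_k,\qquad p_k+c_{k+1}\le e_k,\\
\rho+c_k\le\mu_k,\qquad \rho+p_k+c_k+c_{k+1}\le g_k.
\end{gathered} \tag{12}
$$
*Then $(p_k+c_k+r_k)_k\in\mathcal C^{\rm FB}$. If $\rho=0$, no feedback is needed.*

*Proof.* The conditions involve $r$ only through $\rho$. By time sharing and cyclic relabeling, it suffices to treat the case $r_K=\rho$.

*Codebooks.* Fix $\epsilon\in(0,1)$ and an integer $B$, and use $B+K-1$ blocks of length $N$. An index of nominal rate $x$ takes $\lfloor2^{N(1-\epsilon)x}\rfloor$ values. User $K$ has ring messages $s_1,\dots,s_B$ of nominal rate $\rho$; put $s_b=1$ for all other $b$. In block $b$, user $k$ has fresh messages $w^c_{k,b}$ and $w^p_{k,b}$ of nominal rates $c_k$ and $p_k$.

Independently for each user and block, draw cloud centers $\mathbf u_{k,b}(s,w^c)$ i.i.d. from the law of $U_k$. For each center, draw codewords $\mathbf x_{k,b}(s,w^c,w^p)$ symbol by symbol from the law of $X_k$ given $U_k$.

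*Encoding.* In block $b$, transmitter $k\in\{1,\dots,K\}$ sends
$$
\mathbf x_{k,b}(s_{b+k-K},\,w^c_{k,b},\,w^p_{k,b}).
$$
Thus every transmitter sends every ring message exactly once. For $k<K$, the required ring message was sent by transmitter $k+1$ in the preceding block. Transmitter $k$ computes that block of $V_{k+1}$ from its feedback and decodes the cloud center by joint typicality. The error probability vanishes as $N\to\infty$ because $\rho+c_{k+1}\le I(U_{k+1};V_{k+1})$ and $\epsilon>0$.

The system agrees, up to the first such error, with an ideal system in which all transmitters know the ring messages. We may therefore analyze the ideal system. Given the messages, its blocks are independent.

*Decoding.* After the last block, receiver $k$ looks for a unique value of the ring messages and of all $w^c_{k,b},w^p_{k,b},w^c_{k+1,b}$ such that $(\mathbf u_{k,b},\mathbf x_{k,b},\mathbf u_{k+1,b},\mathbf y_{k,b})$ is jointly typical in every block. The true value passes this test with probability tending to one.

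To bound the probability that a false value passes, note that (10) and (12) give
$$
(d_k-p_k-c_k)+(e_k-p_k-c_{k+1})\ge(a_k-p_k)+(g_k-p_k-c_k-c_{k+1})\ge\rho .
$$
Both terms on the left are nonnegative. We can therefore write $\rho=\rho'+\rho''$ with $\rho',\rho''\ge0$ and
$$
p_k+c_k+\rho'\le d_k,\qquad p_k+c_{k+1}+\rho''\le e_k .
$$

Fix a nonempty set of indices that are to be wrong, and let $\Sigma$ be the sum of their nominal rates. An index of rate zero cannot be wrong, so $\Sigma>0$. At most $2^{N(1-\epsilon)\Sigma}$ candidates have this error pattern.

We distribute $\Sigma$ among the blocks. A wrong private or common message is charged to its own block. A wrong ring message is charged $\rho'$ to the block in which transmitter $k$ sends it, and $\rho''$ to the block in which transmitter $k+1$ sends it.

By the joint typicality estimate [14, Sec. 15.2], a candidate passes the test in a block containing an error with probability at most $2^{-N(E-\eta)}$. Here $\eta>0$ can be made arbitrarily small, and $E$ is the mutual information between the wrong codewords and the output given the correct codewords. The possible cases are as follows.

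| Cloud index of $k$ | Private index of $k$ | Cloud index of $k+1$ | $E$ | Charge is at most |
|---|---|---|---|---|
| correct | wrong | correct | $a_k$ | $p_k$ |
| wrong | either | correct | $d_k$ | $p_k+c_k+\rho'$ |
| correct | wrong | wrong | $e_k$ | $p_k+c_{k+1}+\rho''$ |
| correct | correct | wrong | $\mu_{k+1}$ | $c_{k+1}+\rho''$ |
| wrong | either | wrong | $g_k$ | $p_k+c_k+c_{k+1}+\rho$ |

In every row the charge is at most $E$. By independence of the blocks, the error pattern has probability at most $2^{-N(\epsilon\Sigma-(B+K)\eta)}$. The number of patterns does not depend on $N$, so the total error probability vanishes for small $\eta$.

In the Gaussian model, draw $X_k$ with variance slightly below one, and send zero in place of any codeword that violates the power constraint. A replacement has vanishing probability. The mutual informations change by an arbitrarily small amount, which the margin $\epsilon$ absorbs. Letting $N\to\infty$, then $B\to\infty$ and $\epsilon\to0$, completes the proof. ∎

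### B. Rate Allocation

The following lemma is the central step. The conditions (12) form a cyclic system, and eliminating $c$ from them produces constraints that wrap around the ring and do not appear in (5)–(6). We show that these constraints hold automatically once the ring carries as much rate as the arcs allow.

**Lemma 2.** *If $P$ satisfies (10), then every $R\in\mathcal R(P)$ can be written as $R_k=p_k+c_k+r_k$ with nonnegative parts satisfying (12).*

*Proof.* **Step 1: choice of the ring rates.** Consider the vectors $\theta$ with $0\le\theta_k\le\min(R_k,d_k)$ such that, with $\rho=\sum_{k=1}^K(R_k-\theta_k)$,
$$
\rho+\theta[i,j]\le g_i+\tau(i+1,j)\quad\text{for every nonempty arc}, \tag{13}
$$
$$
\rho+\theta[i,j]\le\mu_i+\tau(i,j)\quad\text{for every arc}. \tag{14}
$$
This set is compact. It contains $\theta_k=\min(R_k,d_k)$, for which the left sides equal $\Lambda(i,j)$. Choose $\theta$ in this set with $\rho$ maximal.

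Call an arc *tight* if one of its constraints holds with equality. Decreasing $\theta_k$ increases $\rho$, but does not change the left side for any arc containing user $k$. Maximality therefore implies:

$(\ast)$ If $\theta_k>0$, there is a tight arc $[i,j]$, possibly empty, with $k<i\le j+1\le k+K$.

**Step 2: the constraints that wrap around.** We claim that
$$
\rho+\theta[k,k+K]\le g_k+\tau(k+1,k+K)\quad\text{for all }k, \tag{15}
$$
$$
\Delta:=\theta[1,K]-e[1,K]\le0 . \tag{16}
$$

Suppose first that an empty arc is tight, that is, $\rho=\mu_i$ for some $i$. Then (14) gives $\theta[i,j]\le\tau(i,j)$ for every arc starting at $i$. The arc of length $K$ gives (16). Given $k$, shift $i$ by a multiple of $K$ so that $k<i\le k+K$. Adding $\theta[i,k+K]\le\tau(i,k+K)$ to (13) for $[k,i-1]$, and using (11), gives (15).

Now suppose that no empty arc is tight. If $\theta_k=0$, then (15) for this $k$ follows from (13) for $[k,k+K-1]$ and (11). In this case (16) holds as well, because (14) for $[k+1,k+K-1]$ gives
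$$
\theta[1,K]\le\mu_{k+1}+e[k+1,k+K-1]\le e[1,K].
$$

To treat users with $\theta_k>0$, choose a sequence $(\sigma_l)_{l\in\mathbb Z}$ with $\sigma_l-\sigma_{l-1}=\theta_l-e_l$, and put
$$
\phi_j=\rho+\sigma_j+e_j-a_j,\qquad \psi_i=\sigma_{i-1}+\min(g_i-e_i,\mu_i).
$$
These sequences need not be periodic: each increases by $\Delta$ when its index increases by $K$. For $j\ge i$,
$$
\phi_j-\psi_i=\rho+\theta[i,j]-\tau(i,j)-\min(g_i-e_i,\mu_i).
$$
Hence (13) and (14) give $\phi_j\le\psi_i$ for every arc of length at least two. On every nonempty tight arc we have $\phi_j\ge\psi_i$; for length one this uses $a_i\le e_i$.

Let $\theta_k>0$, and take the tight arc from $(\ast)$, so that $k<i\le j<k+K$. Both $[i,k+K]$ and $[k,j]$ have length between $2$ and $K$. Therefore
$$
\phi_{k+K}\le\psi_i\le\phi_j\le\psi_k . \tag{17}
$$
Comparing the two ends proves (15) for this $k$.

It remains to prove (16) when all $\theta_k$ are positive. Choose $k$ to maximize the periodic sequence $\phi_k-k\Delta/K$. With $j$ as in (17),
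$$
\phi_k+\Delta=\phi_{k+K}\le\phi_j\le\phi_k+\frac{j-k}{K}\,\Delta .
$$
Since $j-k<K$, this forces $\Delta\le0$.

**Step 3: choice of the common rates.** As in Loynes' solution of a queueing recursion [15], put
$$
c_k=\max_{j\ge k-1}\big\{\theta[k,j]-\tau(k,j)\big\}.
$$
For $j\ge k$, replacing $j$ by $j+K$ changes the expression by $\Delta\le0$. The maximum is thus attained with $k-1\le j\le k+K-1$. Hence (14) gives $\rho+c_k\le\mu_k$, while (13) and (15) give $\rho+\theta_k+c_{k+1}\le g_k$.

Separating the terms $j=k-1$ and $j=k$, and using $a_k\le e_k$, we obtain
$$
c_k=\max\{0,\ \theta_k-a_k,\ \theta_k-e_k+c_{k+1}\}.
$$
Since $c_{k+1}\le\mu_{k+1}\le e_k$, it follows that $0\le c_k\le\theta_k$. Set $p_k=\theta_k-c_k$ and $r_k=R_k-\theta_k$. The recursion gives $p_k\le a_k$ and $p_k+c_{k+1}\le e_k$. Finally, $p_k+c_k=\theta_k\le d_k$. All of (12) holds. ∎

Lemmas 1 and 2 show that $\mathcal R(P)\subseteq\mathcal C^{\rm FB}$ for the profile (9). In particular, they prove the achievability part of Theorem 1.

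*Proof of Corollary 3.* By Theorem 1 or 2, Lemma 2 applies to the tuple in question. Conditions (12) remain true when $\rho$ is replaced by zero, so $\theta=p+c$ needs no feedback. They also give $\sum_kr_k\le\min_k\mu_k$, and the stated bounds follow from (7) and (8). ∎

## V. Upper Bounds on the Feedback Capacity Region

In the deterministic model, let $\mathsf H$ denote entropy and regard the noises as constants. In the Gaussian model, let $\mathsf H$ denote differential entropy minus $\frac12\log(2\pi\mathrm e)$ per real coordinate.

### A. Bounds from Ordered Subsets of Users

The next lemma, proved in the appendix, is a version of [1, Theorem 5] for subsets of users.

**Lemma 3.** *Let $\pi_1,\dots,\pi_J$ be a list of distinct users. Let $\Omega$ consist of $(W_l,Z_l^T)$ for every unlisted user $l$, and optionally also of $W_{\pi_1}$. Put $\mathcal F_\ell=\big(\Omega,(W_{\pi_h},Y^T_{\pi_h})_{h<\ell}\big)$. For codes with vanishing error probability,*
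$$
\sum_{\ell=1}^JH(W_{\pi_\ell}|\Omega)\le\sum_{\ell=1}^J\mathsf H(Y^T_{\pi_\ell}|\mathcal F_\ell)+o(T). \tag{18}
$$

We apply it to a list that first moves forward along an arc and then moves backward around the rest of the ring.

**Theorem 3.** *Let $\bar P$ be a profile such that every code satisfies, for all $k$,*
$$
\begin{gathered}
\mathsf H(Y_k^T)\le T\bar g_k,\qquad \mathsf H(Y_k^T|W_k)\le T\bar\mu_{k+1},\qquad \mathsf H(Y_k^T|V_k^T)\le T\bar e_k,\\
\mathsf H(Y_k^T|X_{k+1}^T)\le T\bar d_k,\qquad \mathsf H(Y_k^T|V_k^T,X_{k+1}^T)\le T\bar a_k.
\end{gathered} \tag{19}
$$
*Let $R\in\mathcal C^{\rm FB}$, and compute $\bar\tau,\bar\xi,\bar\Lambda$ from $R$ and $\bar P$. Then*
$$
\bar\Lambda(i,j)\le\bar g_i+\bar\tau(i+1,j)\quad\text{for every nonempty arc}, \tag{20}
$$
$$
\bar\Lambda(i,j)-\bar\xi_{i-1}\le\bar\mu_i+\bar\tau(i,j)\quad\text{for every arc of length less than }K. \tag{21}
$$

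*Proof.* By continuity we may assume that $R$ is achievable. Fix a nonempty arc $[i,j]$, and let $\mathcal S$ be the set of users outside it with $R_k>\bar d_k$. Form the following list:

1. User $i$.
2. Users $i+1,\dots,j-1$, in increasing order.
3. The users of $\mathcal S$, in the order in which they occur in $i-1,i-2,\dots$
4. User $j$, if $j>i$.

For a user $l$ earlier in the list, $(W_l,Y_l^T)$ determines $X_l^T$, and hence $V_{l+1}^T$. Thus, when a user $k$ in group 2 or 4 is reached, the conditioning in (18) determines $V_k^T$.

For an unlisted user $l$, the triple $(W_l,Z_l^T,X_{l+1}^T)$ determines $X_l^T$, by induction on time. Now let $k$ be in group 3 or 4. Start from $X_i^T$ and move backward around the ring. Every user met before $k$ is either unlisted or earlier in the list, so its input sequence is determined. Thus the conditioning for $k$ determines $X_{k+1}^T$.

By (19), the terms of (18) in the four groups are therefore at most $T\bar g_i$, $T\bar e_k$, $T\bar d_k$ and $T\bar a_j$, respectively. Taking $\Omega$ without $W_i$ gives
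$$
R[i,j]+\sum_{k\in\mathcal S}R_k\le\bar g_i+\bar\tau(i+1,j)+\sum_{k\in\mathcal S}\bar d_k ,
$$
which is (20).

If $W_i$ is included in $\Omega$, then $R_i$ disappears from the left side, and the first term on the right may be replaced by $\bar\mu_{i+1}$. Since $\bar\Lambda(i,j)-R_i=\bar\Lambda(i+1,j)-\bar\xi_i$, this is (21) for the arc $[i+1,j]$. ∎

### B. Converse for the LD-CZIC

The following lemma, also proved in the appendix, reduces the constraints that have to be checked. Call an arc *positive* for $R$ if $R_k>0$ for all of its users. Empty arcs count as positive.

**Lemma 4.** *Let $P$ satisfy (10), and let $R\ge0$. Then $R\in\mathcal R(P)$ provided that every positive arc $[i,j]$, of length $L$, satisfies:*

- *(i) inequality (5), if $L\ge1$;*
- *(ii) inequality (6), if $L\ge2$;*
- *(iii) $\Lambda(i,j)-\xi_{i-1}\le\mu_i+\tau(i,j)$, if $L\le1$.*

In the LD-CZIC, (19) holds with $\bar P=P_{\rm LD}$. Indeed, $(W_k,Y_k^{t-1})$ determines $X_{k,t}$, so $H(Y_k^T|W_k)\le\sum_tH(V_{k+1,t})\le Tm_{k+1}$. The other four bounds follow by counting the levels of $Y_k$ that the conditioning leaves undetermined.

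For $R\in\mathcal C^{\rm FB}$, Theorem 3 now gives (i) and (iii). Condition (ii) follows from (i), because (7) satisfies $g_i\le\mu_i+e_i$. Hence $R\in\mathcal R(P_{\rm LD})$, and Theorem 1 is proved. ∎

## VI. The Gaussian CZIC with Feedback

### A. Coding Scheme

For the Gaussian choice in Section IV, $\operatorname{Var}(X_k|U_k)=1/(1+\mathsf{INR}_k)$. It follows that $\operatorname{Var}(Y_k|U_k,X_k,U_{k+1})=\nu_k$.

The variances of $Y_k$ given $(U_k,U_{k+1})$, given $U_{k+1}$, given $(U_k,X_k)$, given $U_k$, and without conditioning are, in this order, the five numerators in (8). Thus (9) equals $P_{\rm G}$. In particular $P_{\rm G}$ satisfies (10), and Lemmas 1 and 2 give $\mathcal R(P_{\rm G})\subseteq\mathcal C^{\rm FB}$.

### B. Upper Bound

Write $C(x)=\frac12\log(1+x)$. We show that (19) holds with
$$
\begin{gathered}
\bar a_k=C(Q_k),\qquad \bar d_k=C(\mathsf{SNR}_k),\qquad \bar\mu_k=C(\mathsf{INR}_k),\\
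\bar e_k=C(2\mathsf{INR}_{k+1}+2Q_k),\qquad \bar g_k=C(2\mathsf{INR}_{k+1}+2\mathsf{SNR}_k).
\end{gathered} \tag{22}
$$
We use three facts:

- A sequence of length $T$ with average second moment at most $1+x$ has $\mathsf H\le TC(x)$.
- The noises at time $t$ are independent of each other and of the inputs at time $t$.
- $(x+y)^2\le2x^2+2y^2$, which covers any correlation between inputs created by feedback.

These facts bound $\mathsf H(Y_k^T)$ directly. They bound $\mathsf H(Y_k^T|X_{k+1}^T)$ after the known interference is subtracted. As before, $\mathsf H(Y_k^T|W_k)\le\sum_t\mathsf H(V_{k+1,t})$, which is at most $T\bar\mu_{k+1}$ by concavity of $C$.

For the remaining two bounds, let $\lambda_k=\sqrt{\mathsf{SNR}_k\mathsf{INR}_k}/(1+\mathsf{INR}_k)$. Then
$$
Y_k-\lambda_kV_k=\frac{\sqrt{\mathsf{SNR}_k}}{1+\mathsf{INR}_k}\big(X_k-\sqrt{\mathsf{INR}_k}\,Z_{k-1}\big)+\sqrt{\mathsf{INR}_{k+1}}\,X_{k+1}+Z_k .
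$$
The first term has average second moment at most $Q_k$. This gives the bound $\bar e_k$. When $X_{k+1}^T$ is also known, the second term can be subtracted, which gives $\bar a_k$.

### C. The One-Bit Gap

Since $1\le\nu_k\le2$, comparing (8) with (22) gives
$$
\bar a_k-a_k,\ \ \bar d_k-d_k,\ \ \bar\mu_k-\mu_k\le\tfrac12,\qquad\quad \bar e_k-e_k,\ \ \bar g_k-g_k\le1 . \tag{23}
$$
Moreover, $1+\mathsf{INR}_{k+1}+\mathsf{SNR}_k\le(1+\mathsf{INR}_k)(1+\mathsf{INR}_{k+1}+Q_k)$, so
$$
g_k-e_k\le\bar\mu_k\le\mu_k+\tfrac12 . \tag{24}
$$

Let $R\in\mathcal C^{\rm FB}$ and $R'_k=(R_k-1)^+$. Compute $\xi,\Lambda$ from $(R',P_{\rm G})$, and $\bar\xi,\bar\Lambda$ from $(R,\bar P)$. By (23),
$$
\xi_k\le(\bar\xi_k-\tfrac12)^+ . \tag{25}
$$
Let $[i,j]$ be an arc of length $L$ that is positive for $R'$, so that $R'[i,j]=R[i,j]-L$. We check the conditions of Lemma 4.

*Case $L=0$.* If $\sum_{k\ne i-1}\xi_k=0$, then (iii) is trivial. Otherwise (25), (21) and (23) give
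$$
\sum_{k\ne i-1}\xi_k\le\sum_{k\ne i-1}\bar\xi_k-\tfrac12\le\bar\mu_i-\tfrac12\le\mu_i .
$$

*Case $L=1$.* By (20), (21), (23) and (25),
$$
\Lambda(i,i)\le\bar g_i-1\le g_i,\qquad \Lambda(i,i)-\xi_{i-1}\le\bar\mu_i+\bar a_i-1\le\mu_i+a_i .
$$
These are (i) and (iii).

*Case $L\ge2$.* The right side of (20) contains one term $\bar g$, one term $\bar a$, and $L-2$ terms $\bar e$. By (23), it exceeds $g_i+\tau(i+1,j)$ by at most $L-\frac12$. Therefore
$$
\Lambda(i,j)\le\bar\Lambda(i,j)-L\le g_i+\tau(i+1,j)-\tfrac12\le\mu_i+\tau(i,j),
$$
where the last step uses (24). This proves (i) and (ii).

Lemma 4 gives $R'\in\mathcal R(P_{\rm G})$, and Theorem 2 is proved. ∎

## VII. Conclusions

The feedback capacity region of the $K$-user CZIC is described by the loads of the arcs of the ring. The description is exact for the linear deterministic model. For the Gaussian model it is accurate to one bit per user, uniformly in $K$ and in the gains, which answers the question raised in [1]. To this accuracy, the only use of feedback that is needed is to relay messages around the entire ring, and all users share the capacity of that route. We do not claim that one bit is the smallest possible gap. The exact Gaussian region remains open.

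## VIII. Appendix

### A. Proof of Lemma 3

Write $\mathbf W_\ell=(W_{\pi_1},\dots,W_{\pi_\ell})$ and $\mathbf Y_\ell=(Y^T_{\pi_1},\dots,Y^T_{\pi_\ell})$. Put $D_\ell=\mathsf H(\mathbf Y_\ell|\Omega,\mathbf W_\ell)$ and $D_0=0$.

The noises of the listed users at time $t$ are independent of the collection formed by $\Omega$, all messages, all outputs before time $t$, and all inputs at time $t$. Expanding $D_\ell$ over time and conditioning further on the current inputs therefore shows that $D_\ell\ge0$. It is finite because of the power constraint or the finite alphabet.

By induction on $t$, the variables $\Omega$, $\mathbf W_J$ and the listed outputs before time $t$ determine all inputs at time $t$. Indeed, the earlier unlisted outputs can be recomputed from the earlier inputs and the noises in $\Omega$. Only the current noises of the listed users remain unknown, so $D_J=0$.

Independence of the messages and Fano's inequality give
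$$
\begin{aligned}
H(W_{\pi_\ell}|\Omega)&\le I(W_{\pi_\ell};\mathbf Y_\ell|\Omega,\mathbf W_{\ell-1})+o(T)\\
&=D_{\ell-1}+\mathsf H(Y^T_{\pi_\ell}|\mathcal F_\ell)-D_\ell+o(T).
\end{aligned}
$$
Summing over $\ell$ proves (18). ∎

### B. Proof of Lemma 4

We first prove (6) for a positive arc $[i,j]$ of length at most one. If $\xi_{i-1}=0$, it is (iii). Otherwise $R_{i-1}>d_{i-1}$, so $[i-1,j]$ is a positive arc. Then (i) and (10) give
$$
\Lambda(i,j)=\Lambda(i-1,j)-d_{i-1}\le g_{i-1}-d_{i-1}+\tau(i,j)\le\mu_i+\tau(i,j).
$$
Thus (5) and (6) hold on all positive arcs.

We extend them to all arcs by induction on the length. Suppose that $R_k=0$ for some $k$ with $i\le k\le j$. If $k<j$, then (6) for the shorter arc $[k+1,j]$, together with $\mu_{k+1}\le e_k$, gives
$$
R[k+1,j]\le\mu_{k+1}+\tau(k+1,j)\le\tau(k,j).
$$
If $k=j$, the bound $R[k+1,j]\le\tau(k,j)$ is trivial. In either case,
$$
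\Lambda(i,j)\le\Lambda(i,k-1)+R[k+1,j]\le\Lambda(i,k-1)+\tau(k,j).
$$
The induction hypothesis for $[i,k-1]$ and (11) now give (6). They also give (5) when $k>i$. When $k=i$, we use $\mu_{i+1}\le g_i$ instead:
$$
\Lambda(i,j)=\Lambda(i+1,j)\le\mu_{i+1}+\tau(i+1,j)\le g_i+\tau(i+1,j).
$$
This completes the induction. ∎
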